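# A short proof that stable sets of positive entropy actions contain chaotic Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Xu and Yi proved that, for positive entropy actions of certain left-ordered amenable groups, almost every stable set contains a Cantor set that is Li–Yorke chaotic in the backward direction. We give a short proof based on the chain rule for entropy and Bessel's inequality. It uses neither the Pinsker σ-algebra nor relative products. It also shows that their conjugation-invariance hypothesis on the order is unnecessary.

## 1. Introduction

Throughout, $G$ is a countably infinite amenable group with identity $e$ and a left-invariant total order $<$. Its algebraic past is $\Phi=\{g:g<e\}$. The group acts by homeomorphisms on a compact metric space $(X,d)$, and $\mu$ is an ergodic invariant Borel probability measure of positive entropy.

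For an infinite set $S\subset G$, the *stable set* $W_S(x)$ consists of the points $y$ such that $\{s\in S:d(sx,sy)>\varepsilon\}$ is finite for every $\varepsilon>0$. For $T\subset G$ and $\delta>0$, a set $K\subset X$ is *$(T,\delta)$-chaotic* if any distinct $y,y'\in K$ satisfy both of the following:

- $d(ty,ty')\to0$ along some sequence of distinct elements $t\in T$;
- $d(ty,ty')>\delta$ for infinitely many $t\in T$.

### Known results

The following theorem extends work of Blanchard, Host and Ruette [1] on $G=\mathbb Z$.

**Theorem A** (Huang–Xu–Yi [9, Theorems 1.1 and 1.2]). *Let $(b_n)$ be an increasing sequence in $G$, unbounded above, such that*
$$b_n\Phi b_n^{-1}=\Phi\quad\text{for all }n. \tag{N}$$
*Let $S\subset G$ be infinite, with $\{s\in S:s<b_n\}$ finite for all $n$.*

1. *For almost every $x$, we have $W_S(x)\neq\{x\}$.*
2. *Suppose also that $S\subset\{g:g\ge e\}$ is a semigroup generating $G$ as a group, and that $S^{-1}$ is unbounded below. Then there is $\delta>0$ such that, for almost every $x$, the set $W_S(x)$ contains an $(S^{-1},\delta)$-chaotic Cantor set.*

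The semigroups in part 2 are those called $\Phi$-admissible in [9]. The only proof of part 2 that I know is the original one, which has five steps.

1. Prove a relative Pinsker formula.
2. Construct an "excellent" partition and identify its remote past with the Pinsker σ-algebra.
3. Show that the relatively independent square over the Pinsker σ-algebra is ergodic. This uses the theorem of Glasner–Thouvenot–Weiss [6] and Danilenko [3] on Pinsker algebras of relative products.
4. Compare that square with a second, non-invariant one.
5. Apply Mycielski's theorem.

Bułatek, Kamiński and Szymański [2] independently obtained asymptotic pairs for orderable amenable groups, and Downarowicz and Więcek [4] obtained them along multiorders. For bi-ordered groups, Huang and Jin [7] used the machinery of [9] to find mean Li–Yorke sets in closures of stable sets. Huang, Li and Ye [8] and Liu [12] proved Li–Yorke chaos along arbitrary infinite sequences. Those two results also use Pinsker factors, and they do not place the chaotic set inside a stable set.

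### What is new

Define
$$W(x)=\{y:\text{ for every }\varepsilon>0\text{ there is }f\in G\text{ with }d(gx,gy)\le\varepsilon\text{ for all }g>f\}.$$

**Theorem B.** *There is $\delta>0$ with the following property. Let $S\subset\{g:g\ge e\}$ be a semigroup generating $G$ as a group, with $S$ unbounded above and $S^{-1}$ unbounded below. Then, for almost every $x$, the set $W(x)$ contains an $(S^{-1},\delta)$-chaotic Cantor set.*

*Theorem B implies Theorem A.* In Theorem A, the set $\{s\in S:s\le f\}$ is finite for every $f\in G$. Hence $W(x)\subset W_S(x)$, and $S$ is unbounded above. This gives part 2. For part 1, apply Theorem B to the semigroup $\{g:g\ge e\}$, which qualifies because $G$ has no largest or smallest element. ∎

As in [9], the variational principle then gives proper $S$-asymptotic pairs in every system of positive topological entropy.

Theorem B does not assume (N), and its $\delta$ does not depend on $S$. The main contribution, however, is the proof. One telescoping sum produces a proper σ-algebra $\mathcal F$ whose atoms lie in stable sets (§2). Bessel's inequality shows that the conditional measures of $\mathcal F$ are mixed by a sequence in $S^{-1}$ (§3). Nested open sets then give the Cantor set (§4). Nothing about the remote past of $\mathcal F$ is needed.

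The background we use is the definition of entropy for amenable groups, the basic properties of conditional Shannon entropy, and the existence of conditional measures; see [11, Chapter 9] and [5, Chapter 5].

Several ideas are borrowed. Joining finer and finer partitions, shifted farther and farther into the past, is the idea of Rokhlin and Sinai [14], also used in [1] and [9]. Lemma 1 below replaces [9, Proposition 3.1]. The mixing in §3 is a form of Rényi's [13]. Liu [12] passes from relative mixing over an invariant factor to chaos on its fibres, and uses the reverse Fatou lemma much as we do in §4.

## 2. A proper σ-algebra whose atoms lie in stable sets

Partitions are finite and Borel, and are identified with the σ-algebras they generate. For $A\subset G$ put $\alpha_A=\bigvee_{a\in A}a\alpha$, so that
$$g(\alpha_A)=\alpha_{gA},\qquad (g\alpha)_A=\alpha_{Ag}.$$
Fix finite sets $F_j$ with $|F_jg\,\triangle\,F_j|=o(|F_j|)$ for all $g$. These are the inverses of a left Følner sequence. The entropy of the action with respect to $\alpha$ is
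$$h(\alpha)=\lim_j H(\alpha_{F_j})/|F_j|\le H(\alpha)<\infty .$$

Let $F\subset G$ be finite and let $\mathcal A$ be a σ-algebra. Apply the chain rule to the elements $g\in F$ in increasing order, and translate each term by $g^{-1}$. This gives
$$H(\alpha_F\mid\mathcal A)=\sum_{g\in F}H\bigl(\alpha\mid\alpha_{\Phi\cap g^{-1}F}\vee g^{-1}\mathcal A\bigr).\tag{1}$$
If $M\subset\Phi$ is finite, then $M\subset g^{-1}F_j$ for all but $o(|F_j|)$ elements $g\in F_j$. So (1), with $\mathcal A$ trivial, gives $h(\alpha)\le H(\alpha\mid\alpha_M)$. Letting $M$ increase to $\Phi$, we obtain one half of a classical formula (see Kieffer [10]):
$$h(\alpha)\le H(\alpha\mid\alpha_\Phi).\tag{2}$$

**Lemma 1.** *Let $\beta,\gamma$ be partitions and let $\varepsilon>0$. For all sufficiently large $f\in G$, the partition $\beta'=\beta\vee f^{-1}\gamma$ satisfies*
$$H(f^{-1}\gamma\mid\beta'_\Phi)\le h(\beta')-h(\beta)+\varepsilon.$$

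*Proof.* The entropies of $\beta'_F=\beta_F\vee\gamma_{Ff^{-1}}$ and $\beta_F\vee\gamma_F$ differ by at most $|Ff^{-1}\triangle F|\,H(\gamma)$. Hence $h(\beta')=h(\beta\vee\gamma)$ for every $f$.

Since $H(\gamma_F\mid\beta_F)=H(\beta_F\vee\gamma_F)-H(\beta_F)$, we can fix $F=F_j$ with
$$H(\gamma_F\mid\beta_F)\le|F|\,\bigl(h(\beta\vee\gamma)-h(\beta)+\varepsilon\bigr).$$
Let $f>\max F^{-1}F$ and put $\alpha=f^{-1}\gamma$. Then $\gamma_F=\alpha_{Ff}$, and every $g\in Ff$ satisfies $g^{-1}F\subset f^{-1}F^{-1}F\subset\Phi$. By (1),
$$H(\gamma_F\mid\beta_F)=\sum_{g\in Ff}H\bigl(\alpha\mid\alpha_{\Phi\cap g^{-1}Ff}\vee\beta_{g^{-1}F}\bigr)\ge|F|\,H(\alpha\mid\beta'_\Phi).$$
Comparing the two displays proves the lemma. ∎

Choose a partition $\gamma_0$ with $h(\gamma_0)=2\eta>0$. For $n\ge1$, choose a partition $\gamma_n$ whose cells have diameter at most $1/n$. Put $\beta_0=\gamma_0$. By Lemma 1, we can successively choose $e<f_1<f_2<\cdots$ so that the partitions $\beta_n=\beta_{n-1}\vee f_n^{-1}\gamma_n$ satisfy
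$$H\bigl(f_n^{-1}\gamma_n\mid(\beta_n)_\Phi\bigr)\le h(\beta_n)-h(\beta_{n-1})+2^{-n}\eta .$$
Let $\mathcal F=\bigvee_n(\beta_n)_\Phi$, and let $\mu_x$ be the conditional measures of $\mu$ given $\mathcal F$. Thus $E(u\mid\mathcal F)(x)=\int u\,d\mu_x$ almost everywhere, for each bounded Borel function $u$. All functions below are real-valued.

**Lemma 2.**

(a) *If $a\le b$, then $a\mathcal F\subset b\mathcal F$.*

(b) *If $g>f_n$, then $g^{-1}\gamma_n\subset\mathcal F$.*

(c) *For almost every $x$, we have $\operatorname{supp}\mu_x\subset W(x)$.*

(d) *There is $w\in C(X)$ with $c:=\|w-E(w\mid\mathcal F)\|_2>0$.*

*Proof.* Part (a) holds because $a\Phi\subset b\Phi$. Part (b) holds because $g^{-1}\gamma_n=(g^{-1}f_n)f_n^{-1}\gamma_n$ and $g^{-1}f_n\in\Phi$.

By (b), the following holds for almost every $x$: for all $n\ge1$ and $g>f_n$, the cell of $g^{-1}\gamma_n$ containing $x$ has full $\mu_x$-measure. The closed set $\{y:d(gx,gy)\le1/n\}$ contains this cell, so it contains $\operatorname{supp}\mu_x$. This proves (c).

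For (d), use (2), subadditivity and telescoping:
$$\begin{aligned}
h(\beta_n)\le H\bigl(\beta_n\mid(\beta_n)_\Phi\bigr)
&\le H\bigl(\gamma_0\mid(\beta_n)_\Phi\bigr)+\sum_{i=1}^nH\bigl(f_i^{-1}\gamma_i\mid(\beta_i)_\Phi\bigr)\\
&\le H\bigl(\gamma_0\mid(\beta_n)_\Phi\bigr)+h(\beta_n)-2\eta+\eta .
\end{aligned}$$
Cancel $h(\beta_n)$ and let $n\to\infty$ to get $H(\gamma_0\mid\mathcal F)\ge\eta$. So $L^2(\mathcal F)$ is a proper closed subspace of $L^2(\mu)$, and it cannot contain the dense subspace $C(X)$. ∎

Fix $w$ and $c$ as in (d). By uniform continuity, choose $\delta>0$ such that
$$|w(p)-w(q)|\ge c\quad\Longrightarrow\quad d(p,q)>\delta.\tag{3}$$
This is the constant in Theorem B.

## 3. Mixing from Bessel's inequality

Let $S$ be as in Theorem B. For any $a,b\in G$ there is $t\in S^{-1}$ with $ta<b$. Indeed, choose $s\in S$ with $s>a$ and $r\in S^{-1}$ with $r<b$. Then $t=rs^{-1}$ lies in $S^{-1}$, and $ta=r(s^{-1}a)<r<b$.

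Since $f_k>e$, we can therefore choose $t_1,t_2,\ldots\in S^{-1}$ with
$$e>t_1f_1>t_1>t_2f_2>t_2>\cdots.\tag{4}$$

**Lemma 3.** *For almost every $x$, the following holds for all $u,v\in C(X)$:*
$$C_k(u,v)(x):=\int u\cdot(v\circ t_k)\,d\mu_x-\int u\,d\mu_x\int v\circ t_k\,d\mu_x\longrightarrow0 .$$

*Proof.* Fix $v\in C(X)$ and put
$$D_k=E(v\mid t_kf_k\mathcal F)-E(v\mid t_k\mathcal F).$$
This is the projection of $v$ onto $L^2(t_kf_k\mathcal F)\ominus L^2(t_k\mathcal F)$. By (4) and Lemma 2(a), these subspaces are mutually orthogonal. Bessel's inequality gives $\sum_k\|D_k\|_2^2\le\|v\|_2^2$. Also, by invariance of $\mu$,
$$D_k\circ t_k=E(v\circ t_k\mid f_k\mathcal F)-E(v\circ t_k\mid\mathcal F).$$

Let $u$ be the indicator of a cell of $\gamma_n$, where $n\ge1$, and let $k>n$. By Lemma 2(b), $u$ is $f_k\mathcal F$-measurable. Since $\mathcal F\subset f_k\mathcal F$, the tower property gives
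$$C_k(u,v)=E\bigl(u\cdot(D_k\circ t_k)\mid\mathcal F\bigr),\qquad\text{so}\qquad\|C_k(u,v)\|_2\le\|D_k\|_2 .$$
Thus $\sum_kC_k(u,v)^2$ is integrable, and $C_k(u,v)\to0$ almost everywhere.

Discard a single null set for all these indicators $u$ and all $v$ in a countable dense subset of $C(X)$. For each remaining $x$, the form $C_k(u,v)(x)$ is bilinear and bounded by $2\sup|u|\sup|v|$. Every continuous function is a uniform limit of linear combinations of our indicators, so the convergence extends to all $u,v\in C(X)$. ∎

## 4. Proof of Theorem B

**Step 1: two distant targets.** Let $V_k(x)$ be the variance of $w\circ t_k$ with respect to $\mu_x$. Since $t_k\mathcal F\subset\mathcal F$,
$$\int V_k\,d\mu=\|w\circ t_k-E(w\circ t_k\mid\mathcal F)\|_2^2=\|w-E(w\mid t_k\mathcal F)\|_2^2\ge c^2 .$$
The $V_k$ are uniformly bounded, so the reverse Fatou lemma gives $\int\limsup_kV_k\,d\mu\ge c^2$. Hence there is a Borel set $Z$ of positive measure on which $\limsup_kV_k\ge c^2$ and the conclusions of Lemmas 2(c) and 3 hold.

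Fix $z\in Z$ and put $Y=\operatorname{supp}\mu_z\subset W(z)$. Choose an infinite set $I\subset\mathbb N$ along which $V_k(z)$ tends to its upper limit and $(t_k)_*\mu_z$ converges weakly to a probability measure $\nu$. The variance of $w$ with respect to $\nu$ is then at least $c^2$. So there are $p_0,p_1\in\operatorname{supp}\nu$ with $|w(p_0)-w(p_1)|\ge c$, and (3) gives $d(p_0,p_1)>\delta$. These points have the following property.

> $(*)$ If $U$ is a nonempty relatively open subset of $Y$, and $B$ is an open ball centred at $p_0$ or $p_1$, then $U\cap t_k^{-1}B\neq\emptyset$ for all large $k\in I$.

To see this, take continuous $u,v\ge0$ with $\{u>0\}\cap Y=U$ and $\{v>0\}=B$. By Lemma 3, along $I$,
$$\int u\cdot(v\circ t_k)\,d\mu_z\longrightarrow\int u\,d\mu_z\int v\,d\nu>0 .$$

**Step 2: the Cantor set.** We construct indices $k_1<k_2<\cdots$ in $I$ and nonempty relatively open sets $U_\sigma\subset Y$, indexed by finite binary words. Start with $U_\emptyset=Y$.

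At stage $n$, apply $(*)$ to the finitely many sets $U_\sigma$ with $|\sigma|=n-1$. This gives one index $k_n$, larger than the previous ones, and sets $U_{\sigma0},U_{\sigma1}$ of diameter at most $1/n$ such that
$$\overline{U_{\sigma i}}\subset U_\sigma\cap t_{k_n}^{-1}B\bigl(p_i,\tfrac{\delta}{2n}\bigr)\qquad(i=0,1).$$
The two balls are disjoint. For $\omega\in\{0,1\}^{\mathbb N}$, let $y_\omega$ be the unique point of $\bigcap_n\overline{U_{\omega_1\dots\omega_n}}$. Then $\omega\mapsto y_\omega$ is a continuous injection into $Y$, and
$$d(t_{k_n}y_\omega,\,p_{\omega_n})\longrightarrow0.\tag{5}$$

Let $K_z$ be the set of points $y_\omega$ with $\omega$ of the form
$$(0,a_1,\ 0,a_1,a_2,\ 0,a_1,a_2,a_3,\ \ldots),\qquad a\in\{0,1\}^{\mathbb N}.$$
It is a Cantor set contained in $W(z)$. Two distinct sequences $\omega,\omega'$ of this form agree at infinitely many places and differ at infinitely many places. By (5), the distance $d(t_{k_n}y_\omega,t_{k_n}y_{\omega'})$ tends to $0$ along the former, and to $d(p_0,p_1)>\delta$ along the latter. The $t_k$ are distinct by (4), so $K_z$ is $(S^{-1},\delta)$-chaotic.

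**Step 3: from positive measure to full measure.** Let $s\in S$ and $z\in Z$. Since $gs\ge g$ for every $g$, we have $sW(z)\subset W(sz)$. The map $t\mapsto ts^{-1}$ is an injection of $S^{-1}$ into itself, and $(ts^{-1})(sy)=ty$. Hence $sK_z$ is an $(S^{-1},\delta)$-chaotic Cantor set in $W(sz)$.

The conclusion of the theorem therefore holds at every point of $Z'=\bigcup_{s\in S}sZ$. For $s\in S$ we have $sZ'\subset Z'$, so $sZ'=Z'$ modulo null sets. As $S$ generates $G$, the set $Z'$ is $G$-invariant modulo null sets. It has positive measure, so ergodicity gives $\mu(Z')=1$. ∎

**Remark.** Dropping (N) admits new orders. Let $G$ be the solvable group of maps $x\mapsto2^nx+r$, with $n\in\mathbb Z$ and $r\in\mathbb Z[1/2]$. Fix an irrational $\theta$, and put $g<g'$ when $g(\theta)<g'(\theta)$. Then $b\Phi b^{-1}$ consists of the maps that move $b(\theta)$ to the left. If $b\ne e$, choose a dyadic rational $r$ between $\theta$ and $b(\theta)$. The map $x\mapsto2x-r$ moves these two points in opposite directions, so $b\Phi b^{-1}\neq\Phi$. Thus Theorem A does not apply to this order, while Theorem B applies with $S=\{g:g\ge e\}$.
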